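\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\def\QED{\hfill\rule{7pt}{7pt}}

\begin{document}
\title{Tur\'an's theorem for red-blue cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ and $B$ be graphs on the same $n$ vertices, each with more than $(1-1/k)n^2/2$ edges.
In 2007 Diwan and Mubayi conjectured that every red-blue coloring of $K_{k+1}$ then has a copy with its red edges in $R$ and its blue edges in $B$, apart from exceptions when $k+1\in\{4,6,8\}$.
We settle this problem for every $k$.
A coloring is exceptional if and only if $k+1\in\{4,6,8\}$ and one of its colors forms a spanning disjoint union of balanced complete bipartite graphs.
\end{abstract}

\section{Introduction}

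Tur\'an's theorem \cite{T} implies that an $n$-vertex graph with more than $(1-1/k)n^2/2$ edges contains $K_{k+1}$.
This paper concerns its extension to two colors.
A \emph{host} is a triple $G=(V,R,B)$, where $R$ and $B$ are graphs on $V$ that may share edges.
Let $H$ be a complete graph with each edge colored red or blue.
We say that $G$ \emph{contains} $H$ if some injection $V(H)\to V$ sends the red edges into $R$ and the blue edges into $B$.

The problem of clique-saturating edges is of this form.
Take $R$ to be a $K_{k+1}$-free graph, and let $B$ consist of all pairs except the non-edges whose addition to $R$ creates $K_{k+1}$.
This host avoids the coloring of $K_{k+1}$ with exactly one blue edge.
So the minimum number of saturating edges measures the trade-off between $|R|$ and $|B|$ for that one coloring.
Following a question of Erd\H{o}s and Tuza, this minimum was found asymptotically just above $\mathrm{ex}(n,K_k)$ by Balogh and Liu \cite{BL} for $k=3$ and by He, Ma, Ma and Ye \cite{HMMY} for all $k\ge3$.
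Wang, Yang and Zheng \cite{WYZ} treated the remaining densities.

For arbitrary colorings, the first question is whether Tur\'an's bound in each color is enough.

\begin{conj}[Diwan--Mubayi \cite{DM}]\label{conj}
Let $k+1\notin\{4,6,8\}$. If $R$ and $B$ are graphs on the same $n$ vertices, each with more than $(1-1/k)n^2/2$ edges, then $(V,R,B)$ contains every red-blue coloring of $K_{k+1}$.
\end{conj}

Diwan and Mubayi proved the conjecture for $k\le4$ and for colorings with a monochromatic $K_k$.
Lamaison, M\"uyesser and Tait \cite{LMT} later gave bounds of Erd\H{o}s--Stone type for general colored graphs.

Our main result proves Conjecture~\ref{conj} and also settles the three excluded orders.
Call a coloring of $K_{2m}$, $m\ge2$, \emph{special} if one of its colors forms a disjoint union $K_{t_1,t_1}\cup\dots\cup K_{t_\ell,t_\ell}$ with $t_1+\dots+t_\ell=m$.

\begin{thm}\label{main}
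Let $k\ge1$ and let $H$ be a red-blue coloring of $K_{k+1}$. The following are equivalent.
\begin{itemize}
\item[(i)] For every $n$, every $n$-vertex host with $\min\{|R|,|B|\}>(1-1/k)n^2/2$ contains $H$.
\item[(ii)] $H$ is not a special coloring of $K_4$, $K_6$ or $K_8$.
\end{itemize}
\end{thm}

The bound is sharp for every $H$, as $R=B=T_k(n)$ shows when $k$ divides $n$.
Up to exchanging the colors, there are one, three and five exceptional colorings of $K_4$, $K_6$ and $K_8$.
The announcement \cite{DM} predicted one of each order, so that part of the prediction has to be corrected for $K_6$ and $K_8$.

For non-special colorings a single weighted average of $|R|$ and $|B|$ suffices.
Let $\chi_R(H)$ and $\chi_B(H)$ be the chromatic numbers of the red and blue graphs of $H$.
The Nordhaus--Gaddum inequality \cite{NG} says that $\chi_R(H)+\chi_B(H)\le|H|+1$, so the interval below is nonempty.

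\begin{thm}\label{weighted}
Let $H$ be a non-special red-blue coloring of $K_{k+1}$, where $k\ge1$. Let $p$ be the point nearest to $1/2$ in the interval
$$\left[\frac{\chi_R(H)-1}{k},\ 1-\frac{\chi_B(H)-1}{k}\right].$$
Then every $n$-vertex host with $p|R|+(1-p)|B|>(1-1/k)n^2/2$ contains $H$.
\end{thm}

We use the following notation.
Throughout, $h=k+1=|H|$.
Note that $\chi_B(H)$ is the least number of red cliques that partition $V(H)$.
The red and blue matching numbers are $\nu_R(H)$ and $\nu_B(H)$.
A pair of distinct host vertices is \emph{double} if it lies in $R\cap B$, a \emph{red link} if it lies in $R\setminus B$, and a \emph{blue link} if it lies in $B\setminus R$.
By convention $vv\notin R\cup B$.

Section~2 gives the constructions for the exceptional colorings.
Section~3 deduces Theorems~\ref{main} and~\ref{weighted} from three technical theorems, which are proved in Sections~4, 5 and~6.
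We end with some remarks.

\section{The constructions for the exceptional colorings}

Let $H$ be a special coloring of $K_{2m}$, say with red graph $\bigcup_iK_{t_i,t_i}$.
A blue clique meets at most one side of each red component, so a blue $K_m$ survives its deletion.
Hence $H$ cannot be partitioned into one blue clique and $m-1$ red cliques.

Put $y=1/(1+\sqrt{m-1})$.
Partition $n$ vertices into a set $V_0$ of size $yn+O(1)$ and nearly equal sets $V_1,\dots,V_{m-1}$.
Let $R$ consist of all pairs not inside $V_0$, and let $B$ consist of all pairs not inside any of $V_1,\dots,V_{m-1}$.
This host does not contain $H$, and both graphs have $(1-y^2)n^2/2-O(n)$ edges.
Now $y^2<1/(2m-1)$ is equivalent to $2\sqrt{m-1}>m-1$, which holds for $m\in\{2,3,4\}$.
This proves that (i) implies (ii) in Theorem~\ref{main}.
For $m=5$ the construction ties with Tur\'an's bound. \QED

\section{Proof of Theorems \ref{main} and \ref{weighted}}

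Given nonnegative weights $x$ on a host, write
$$\alpha_v=\sum_{u:\,uv\notin R}x_u,\qquad \beta_v=\sum_{u:\,uv\notin B}x_u,\qquad \alpha=\sum_vx_v\alpha_v,\qquad \beta=\sum_vx_v\beta_v.$$
For $\lambda,\mu\ge0$, call the host \emph{$(\lambda,\mu)$-dense} if $\lambda\alpha+\mu\beta<1$ for some probability vector $x$.
Call $H$ \emph{$(\lambda,\mu)$-forced} if every $(\lambda,\mu)$-dense host contains it.
A \emph{packing} is a family of disjoint nonempty vertex sets, called \emph{cells}, such that all pairs inside a cell are links and all pairs between cells are double.

\begin{thm}\label{bal}
Let $k\ge1$ and $\chi_R(H),\chi_B(H)\le(h+1)/2$.
Suppose that a $(k/2,k/2)$-dense host $G$ does not contain $H$.
Then $h=2m$ and, after possibly exchanging the colors, the following hold.
\begin{itemize}
\item[(a)] $H$ is special, and its red graph is a union of balanced complete bipartite graphs.
\item[(b)] $G$ has a packing with $m$ cells of size at least $2$, at most one of which has size less than $4$. One cell spans only blue links and the others span only red links.
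\end{itemize}
\end{thm}

\begin{thm}\label{unbal}
Let $\mu=\chi_B(H)-1$ and $\lambda=k-\mu$. If $\lambda\le\mu$, then $H$ is $(\lambda,\mu)$-forced.
\end{thm}

\begin{thm}\label{spec}
Let $H$ be a special coloring of $K_{2m}$ with $m\ge5$. Every host having a probability vector with $\alpha,\beta<1/k$ contains $H$.
\end{thm}

For uniform weights, $\alpha=1-2|R|/n^2$ and $\beta=1-2|B|/n^2$.
So the hypothesis of Theorem~\ref{weighted} makes the host $(pk,(1-p)k)$-dense.
If $\chi_B(H)$ or $\chi_R(H)$ is at least $(h+1)/2$, apply Theorem~\ref{unbal}, exchanging the colors if necessary.
Otherwise $p=1/2$, and we apply Theorem~\ref{bal}.
This proves Theorem~\ref{weighted}.
Together with Theorem~\ref{spec} and Section~2, it gives Theorem~\ref{main}. \QED

\medskip

We record some standard facts for later use.
They come from the argument of Motzkin and Straus \cite{MS} and from the weighted form of the Caro--Wei bound.
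Suppose $\lambda+\mu=k>0$, and put $p=\lambda/k$ and $q=\mu/k$.
A \emph{$(\lambda,\mu)$-core} is a host in which every pair is double or a link, with positive weights of total $W>k$ such that $p\alpha_v+q\beta_v=1$ for all $v$.
Dividing these weights by $W$ gives a probability vector with $\lambda\alpha_v+\mu\beta_v<1$ for all $v$.

Given further weights $\zeta\ge0$ on a core, let each vertex $v$ send $\zeta_v$ to itself, $q\zeta_v$ along each red link, and $p\zeta_v$ along each blue link.
Call $\zeta$ a \emph{cover} if every vertex receives at least $1$.

\begin{lem}\label{std}
\begin{itemize}
\item[(a)] Every $(\lambda,\mu)$-dense host has an induced subhost that is a $(\lambda,\mu)$-core.
\item[(b)] Every cover of a core has total weight greater than $k$.
\item[(c)] Suppose that a host has positive weights $x$ and numbers $c_v\ge\lambda\alpha_v+\mu\beta_v$ with $\sum_vx_v/c_v>1$. Then it is $(\lambda,\mu)$-dense.
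\end{itemize}
\end{lem}

\begin{proof}
Let $M$ be the symmetric matrix with $x^TMx=\lambda\alpha+\mu\beta$.

(a) Minimize this form over probability vectors, taking a minimizer of least support.
Then $(Mx)_v$ is a constant $c<1$ on the support.
If two vertices of the support form a pair in neither $R$ nor $B$, moving all the weight of one to the other leaves the form unchanged, which is impossible.
Now multiply $x$ by $k/c$.

(b) Summing the amounts received against $x$ gives $W\le\sum_v\zeta_v(p\alpha_v+q\beta_v)=\sum_v\zeta_v$.

(c) Put $y_v=x_v/c_v$. Since $2/(c_uc_v)\le c_u^{-2}+c_v^{-2}$, we have $y^TMy\le\sum_vy_v$. Normalize $y$.
\end{proof}

\section{Proof of Theorem \ref{bal}}

We first outline the argument.
As in \cite{HMMY}, we choose an extremal family of disjoint cliques and switch vertices into it.
Here the switching shows that a packing has either many cells or large cells.
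Usually it is enough to put one vertex or one edge of $H$ in each cell.
If $H$ has too few disjoint edges of one color, we put whole cliques of $H$ in the large cells.
A parity obstruction remains, and it leads to the special colorings.

For a family of cells, let $N$ be the number of cells and $N_r$ the number of size greater than $r$.
Section~5 will need a variant of a packing.
In a \emph{red packing}, all pairs inside cells are red links, and all pairs between cells are double except for a matching of blue links between cells of size one.

\begin{lem}\label{pack}
Let $G$ be a $(\lambda,\mu)$-core, and consider the inequality
\begin{equation}\label{thr}
rN+N_r>r\mu+\lambda.
\end{equation}
\begin{itemize}
\item[(a)] If $\lambda=\mu$, some packing satisfies \eqref{thr} for all integers $r\ge1$.
\item[(b)] If $\lambda\le\mu\le3\lambda/2$, some red packing satisfies \eqref{thr} for all integers $r\ge2$, and also
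\begin{equation}\label{second}
\frac{N_1}{\mu}+\frac{N-N_1}{2\lambda}>1.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Choose the family with $N$ maximum.
In (b), next minimize the number of blue links.
Finally minimize the number of cells of size $1$, then the number of size $2$, and so on.

A vertex $y$ outside the cells is \emph{full} to a cell if it is linked to all vertices of that cell.
It is full to some cell, since otherwise we could discard the vertices linked to $y$ and add the cell $\{y\}$.
Suppose it is full to exactly one cell $K$.
In each switch below we discard the vertices of other cells that are linked to $y$; no cell disappears.

In (b), $K$ is not an end of a blue link, since replacing it by $\{y\}$ would remove that link.
Also all links from $y$ to $K$ are red, since a blue link $yv$ would let us replace $K$ by the two cells $\{v\}$ and $\{y\}$.
In both (a) and (b) we have the following.
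\begin{itemize}
\item[$(*)$] If $|K|\le r$, then some other cell $L$ has a vertex linked to $y$ and at most $r$ vertices not linked to $y$.
\end{itemize}
Indeed, otherwise adding $y$ to $K$ reduces the number of cells of size $|K|$ and creates no smaller cell.

Put $u=1/(rq+p)$.
Spread total weight $ru$ uniformly on each cell of size at most $r$, and total weight $(r+1)u$ on each larger cell.
We check that this is a cover.
A vertex in a cell $K$ receives at least $q+p/|K|$ times the weight of $K$, and this is at least $1$.
A vertex full to two cells receives at least $2pru$, which is at least $1$ under the assumptions of (a) or (b).
Now let $y$ be full to just one cell $K$.
If $|K|>r$, it receives at least $q(r+1)u\ge1$.
If $|K|\le r$, its links to the cell $L$ in $(*)$ reach weight at least $u$, so it receives at least $qru+pu=1$.
Lemma~\ref{std}(b) now gives \eqref{thr}.

For \eqref{second}, give total weight $1/(2p)$ to each cell of size one and $1/q$ to each larger cell.
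Vertices in cells receive at least $1$.
As $q\le2p$, a vertex receives at least $1/2$ from each cell to which it is full.
Let $y$ be full to just one cell $K$.
If $|K|\ge2$, it receives $1$ from $K$.
If $|K|=1$, then by $(*)$ with $r=1$ it receives at least $q/(2p)+p/(2q)\ge1$.
So these weights also form a cover.
\end{proof}

The next lemma explains the form of \eqref{thr}.

\begin{lem}\label{fill}
Let $\lambda+\mu+1$ objects be partitioned into $\mu+1$ nonempty classes.
If a family of cells satisfies \eqref{thr} for all $r\ge1$, then the objects can be placed injectively on the vertices of the cells so that no cell receives objects from two classes.
\end{lem}

\begin{proof}
Taking $r$ large shows that $e=N-\mu\ge1$, and the hypothesis reads $N_r>\lambda-re$.
We use induction on the number of objects; the case $\lambda=0$ is clear.
Let $s\ge2$ be the size of a largest class and $t$ the size of a largest cell.

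If $t\ge s$, put the class in the cell and remove both.
Then $e$ is unchanged, $\lambda$ drops by $s-1\ge1$, and each $N_r$ drops by at most $1$.

If $t<s$, fill the cell from the class and remove the cell.
Then $\lambda$ drops by $t$ and $e$ drops by $1$.
For $r<t$ we have $N_r-1>\lambda-t-r(e-1)$.
The hypothesis at $r=t$ gives $\lambda<te$.
Hence $e\ge2$, and $\lambda-t-r(e-1)<0$ for $r\ge t$.
So in both cases the hypothesis holds for what remains.
\end{proof}

We also need a fact on matchings; for related results see Karzanov \cite{K} and Yuster \cite{Y}.

\begin{lem}\label{match}
If $a\le\nu_R(H)$, $b\le\nu_B(H)$ and $2(a+b)<|H|$, then $H$ has a matching with $a$ red and $b$ blue edges.
\end{lem}

\begin{proof}
Take a matching with $a$ red edges and as many blue edges as possible, and suppose it has fewer than $b$ blue edges.
The set $L$ of uncovered vertices is a red clique of size at least $3$.
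The ends of the red matching edges are joined to $L$ only in red.
Otherwise we could replace a red matching edge by a blue edge to $L$ and a red edge inside $L$.

Enlarge the blue matching along an augmenting path.
This covers two new vertices, so it destroys at most two red edges.
If it destroys one, replace it by an unused edge inside $L$.
If it destroys two, match their free ends into $L$.
Either way we have gained a blue edge, a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{bal}.}
Take the packing of Lemma~\ref{pack}(a) in a core of $G$.
Among its cells of size at least $2$, suppose $a$ span only red links, $b$ span only blue links, and $c$ span both kinds.
By \eqref{thr} with $r=1$ we have $N+a+b+c\ge h$.
Hence $P=h-N$ satisfies $P\le a+b+c$ and $P\le h/2$.
Also $P>0$, since otherwise $H$ embeds with one vertex in each cell.

\medskip\noindent\emph{Step 1: $\nu_R(H)+b+c\ge P$ and $\nu_B(H)+a+c\ge P$.}
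Suppose the first inequality fails, so that $h-2(b+c)\ge2\nu_R(H)+2$.
We remove $b+c$ disjoint blue edges from $H$, one at a time, keeping $\chi_B(H')\le(|H'|+1)/2$ for the remaining graph $H'$.
Before each removal, $H'$ has at least four vertices and no red perfect matching.
If $\chi_B(H')<|H'|/2$, any blue edge will do.
Otherwise an optimal partition into red cliques has a singleton class, and we remove a blue edge at that vertex.

Place the removed edges on blue links in the $b+c$ cells that have one.
Deleting these cells lowers the left side of \eqref{thr} by at most $(r+1)(b+c)$.
So for the remaining cells and the final graph $H'$,
$$rN+N_r>(r+1)\frac{|H'|-1}{2}\ge r\bigl(\chi_B(H')-1\bigr)+|H'|-\chi_B(H').$$
These cells span only red links, so Lemma~\ref{fill} embeds $H'$ in them, a contradiction.
The second inequality is symmetric.

\medskip\noindent\emph{Step 2: the remaining case is $h=2m$, $N=m$ and $c=0$.}
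We have $\nu_R(H)+\nu_B(H)\ge\lfloor h/2\rfloor\ge P$.
By this, Step~1 and Hall's theorem, we can choose one link in each of $P$ cells so that $a'\le\nu_R(H)$ of them are red and $b'\le\nu_B(H)$ are blue.
If $H$ has a matching with $a'$ red and $b'$ blue edges, we put it on these links and put the other $h-2P=N-P$ vertices in the other cells.
So there is no such matching.

By Lemma~\ref{match}, $h=2m$ and $N=P=m$; moreover $a',b'\ge1$.
The same lemma gives a matching with $a'$ red and $b'-1$ blue edges, and its two uncovered vertices must form a red edge.
So $H$ has a perfect matching with $a'+1$ red edges, and likewise one with $a'-1$.
If some cell had links of both colors, changing its chosen link would embed $H$.
Hence $c=0$, $a'=a$ and $b'=b$.
Finally \eqref{thr} with $r=3$ gives $N_3\ge m-1$.

\medskip\noindent\emph{Step 3: the structure of $H$.}
Suppose $a\ge2$.
Take a perfect matching with $a+1$ red edges, and let $Y$ be the set of their ends.
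For $v\in Y$, let $v'$ be its partner and $\Gamma(v)$ its red neighborhood in $Y$.

If $uv$ is red, then so is $u'v'$, since otherwise there is a perfect matching with $a$ red edges.
Also no $v\in Y$ is red to both $u$ and $u'$.
Otherwise we put the triangle $vuu'$ in a large red cell, $v'$ in a blue cell, and the other matching edges in the other cells.

Now let $v\in\Gamma(u)$.
We claim that $\Gamma(v')\subseteq\Gamma(u)$.
Let $w\in\Gamma(v')$.
Apart from trivial cases, $u,v,w$ lie on three distinct matching edges.
Replacing these by $uv$, $v'w$, $w'u'$ shows that $w'u'$ is red, and hence so is $uw$.
By symmetry $\Gamma(v')=\Gamma(u)$, and passing to partners gives $\Gamma(v)=\Gamma(u')$.
Thus the red component of $u$ in $Y$ is complete bipartite, with sides $\Gamma(u)$ and $\Gamma(u')$ of equal size.

If $b=1$, then $Y=V(H)$ and the theorem follows.
The case $a=1$, $b\ge2$ is symmetric.
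If $a=b=1$, the three perfect matchings of $H$ are monochromatic and not all of one color, so the two colors form $C_4$ and $2K_2$.

Finally let $a,b\ge2$.
By symmetry we may assume that every blue cell has size at least $4$.
The ends of three red matching edges split into two blue triangles, and we put these in two blue cells.
We put the two ends of one blue matching edge in two different red cells.
The remaining $a-2$ red and $b-2$ blue matching edges go to the remaining cells.
This embeds $H$, a contradiction. \QED

\section{Proof of Theorem \ref{unbal}}

The proof is by induction on $h$, with Theorem~\ref{bal} as the base.
The main step is Lemma~\ref{pair}.
It removes a vertex or a link from the host, together with every vertex linked to it, and shows that the rest is still dense enough.
Two smaller lemmas deal with colorings in which one color is disconnected.
The induction can stop only when the blue graph is vertex-critical, and for that case we return to packings.

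Write $D(z)$ for the set of vertices that form a double pair with $z$.

\begin{lem}\label{pair}
Let $\lambda,\mu\ge1$ and $k=\lambda+\mu>2$. In every $(\lambda,\mu)$-dense host, one of the following holds.
\begin{itemize}
\item[(a)] For some vertex $z$, the host on $D(z)$ is $(\lambda-1,\mu)$-dense or $(\lambda,\mu-1)$-dense.
\item[(b)] For some link $yz$, the host on $D(y)\cap D(z)$ is $(\lambda-1,\mu-1)$-dense.
\end{itemize}
\end{lem}

\begin{proof}
Pass to a core, and normalize $x$ to a probability vector.
Let $M$ be the matrix of the form $(\lambda-1)\alpha+(\mu-1)\beta$.
Its diagonal entries are $k-2$, and it vanishes on double pairs.
For $v\in D(z)$, and for any $y,z$, put
$$K(z,v)=\sum_{w\in D(z)}M_{vw}x_w>0,\qquad U(z,y)=\sum_{v\in D(z)\cap D(y)}\frac{x_v}{K(z,v)}.$$
Let $\xi=\sum_vx_v^2$.
We exchange the order of summation, and then pair the term $(z,v)$ with the term $(v,z)$, using $t+1/t\ge2$. This gives
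\begin{equation}\label{sym}
\sum_{z,y}M_{zy}x_zx_yU(z,y)=\sum_{z}\sum_{v\in D(z)}x_zx_v\frac{K(v,z)}{K(z,v)}\ge\sum_z\sum_{v\in D(z)}x_zx_v=1-\alpha-\beta+\xi.
\end{equation}

Suppose that (a) and (b) both fail.
By Lemma~\ref{std}(c), $U(z,y)\le1$ for every link $yz$.

We claim that $U(z,z)\le(k-1)/(k-2)$ for all $z$.
If not, the proof of Lemma~\ref{std}(c) gives a probability vector on $D(z)$ whose densities $\alpha',\beta'$ satisfy
$$c:=(\lambda-1)\alpha'+(\mu-1)\beta'<\frac{k-2}{k-1}.$$
Since $\min\{\alpha',\beta'\}\le c/(k-2)$, we get $c+\min\{\alpha',\beta'\}<1$, which is (a).

The left side of \eqref{sym} is therefore at most $x^TMx+\xi<1-\alpha-\beta+\xi$, a contradiction.
\end{proof}

\begin{lem}\label{dom}
Let $\mu\ge1$. If a vertex $v$ of $H$ has only blue edges and $H-v$ is $(\lambda,\mu-1)$-forced, then $H$ is $(\lambda,\mu)$-forced.
\end{lem}

\begin{proof}
In a core with normalized weights, choose $z$ with $\beta_z$ least.
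Its neighborhood in $B$ has weight $1-\beta_z>0$, and every vertex $w$ satisfies $\lambda\alpha_w+(\mu-1)\beta_w<1-\beta_z$.
So this neighborhood is $(\lambda,\mu-1)$-dense. Map $v$ to $z$.
\end{proof}

\begin{lem}\label{join}
Let $1\le j\le\lambda\le\mu$. Suppose that a set $Z$ of $j$ vertices is joined to $H-Z$ entirely in red, and that $H-Z$ is $(\lambda-j,\mu)$-forced. Then $H$ is $(\lambda,\mu)$-forced.
\end{lem}

\begin{proof}
Work in a core with normalized weights.
Put $c_v=(\lambda-j)\alpha_v+\mu\beta_v$ and $f(z)=\sum_{v:\,zv\notin R}x_v/c_v$.
The complement of each $D(z)$ has weight at most $\alpha_z+\beta_z<1/j$.
So we can choose $z_1,\dots,z_j$ in turn, with $z_i$ minimizing $f$ on $\bigcap_{l<i}D(z_l)$.

The vertices with $f<f(z_i)$ have weight at most $(i-1)/j$.
Hence
$$\sum_if(z_i)\le j\sum_zx_zf(z)=\sum_v\frac{j\alpha_vx_v}{c_v}.$$
If $V'$ is the common neighborhood of the $z_i$ in $R$, it follows that
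$$\sum_{v\in V'}\frac{x_v}{c_v}\ge\sum_v\frac{x_v(1-j\alpha_v)}{c_v}>1.$$
By Lemma~\ref{std}(c), $V'$ contains $H-Z$.
All pairs $z_iz_l$ are double, so we can map $Z$ to $\{z_1,\dots,z_j\}$.
\end{proof}

A graph is \emph{vertex-critical} if deleting any vertex lowers its chromatic number.
We use the following extension of a theorem of Gallai.

\begin{thm}[Stehl\'{\i}k \cite{S}]\label{steh}
Let $F$ be a vertex-critical graph with connected complement. For every vertex $v$, the graph $F-v$ has a proper $(\chi(F)-1)$-coloring in which every class has at least two vertices.
\end{thm}

\begin{lem}\label{crit}
Theorem~\ref{unbal} holds if $\lambda<\mu$, the blue graph of $H$ is vertex-critical, and every vertex of $H$ lies on a red edge.
\end{lem}

\begin{proof}
Let $C_1,\dots,C_s$ be the components of the red graph, and put $\chi_i=\chi_B(C_i)$.
All edges between components are blue.
So $\sum_i\chi_i=\mu+1$, each $C_i$ is vertex-critical in blue, and $\chi_i\ge3$.
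By Theorem~\ref{steh}, $|C_i|\ge2\chi_i-1$ and $\nu_R(C_i)\ge\chi_i-1$.
The blue minimum degree of $C_i$ is at least $\chi_i-1$, so also $\nu_B(C_i)\ge\chi_i-1$.

Put $d=\mu-\lambda$ and $t=\sum_i(\chi_i-1)$.
Then $2s\le t\le\lambda$ and $h-t=\lambda+s$.
Call $C_i$ \emph{tight} if $|C_i|=2\chi_i-1$, and let $g$ be the number of tight components.
From $\sum_i(2\chi_i-|C_i|)=d+1$ we obtain
\begin{equation}\label{tight}
d+1\le g\le s,\qquad\text{and}\qquad |C_i|\le2\chi_i+g-d-1\quad\text{for all }i.
\end{equation}
In particular $\mu<3\lambda/2$.
Given a $(\lambda,\mu)$-core, take the red packing of Lemma~\ref{pack}(b).
Let $\sigma=N-N_1$ be its number of cells of size one.

\medskip\noindent\emph{Case 1: $N<h-t$.}
By \eqref{second},
$$\frac{\sigma(\lambda-d)}{2\lambda}<N-\mu\le s-1-d.$$
If $\sigma\ge2s$, this gives $\lambda(d+1)<sd$, which is false.
So $\sigma<2s\le\lambda$.
Using \eqref{second} again, $N+N_1=2N_1+\sigma>2\mu-\sigma d/\lambda\ge k$.
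Thus \eqref{thr} holds for $r=1$ as well.

By criticality, $H$ has a partition into $\mu+1$ red cliques that includes singleton classes $\{v_i\}$ with $v_i\in C_i$ for each $i$.
Place these classes by Lemma~\ref{fill}, and let $L$ be the set of vertices placed in cells of size one.
If some $v_i$ is outside $L$ while $L$ has a vertex other than $v_1,\dots,v_s$, exchange their positions.
After repeating this, either $L\subseteq\{v_1,\dots,v_s\}$, or $L$ consists of all the $v_i$ and at most $s-1$ other vertices.

The $v_i$ form a blue clique, and every other vertex is blue to at least $s-1$ of them.
So $L$ has a blue matching missing at most one vertex.
We can therefore rearrange $L$ on the cells of size one so that every blue link with both ends occupied carries a blue edge.
This embeds $H$.

\medskip\noindent\emph{Case 2: $N\ge h-t$.}
Consider vertex sets $U$ whose links form a matching and for which $|U|$ minus the number of red links is at least $h-t$.
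One such set is obtained by keeping at most two vertices of each cell.
Choose $U$ as large as possible, and then with as few links as possible.
We first arrange the following situation, with a second set $E$ disjoint from $U$.
\begin{itemize}
\item[$(\dagger)$] $|U|+|E|=h$ and $|U|\ge2\lambda+1$. The links in $U$ form a matching, at most $t$ of them red. Each vertex of $E$ has at most two links to $U$, and all links in $U\cup E$ that meet $E$ are blue.
\end{itemize}

If $|U|\ge h$, delete vertices down to size $h$, first taking one end from each red link, and let $E=\emptyset$.

Suppose $|U|<h$.
Every outside vertex has at least two links to $U$.
Otherwise it could be added to $U$, or exchanged for an end of a link.
So weight $1/(2p)$ on each vertex of $U$ is a cover, and $|U|>2\lambda$.
Among the outside vertices with exactly two links to $U$, both blue, choose a maximal set $E$ spanning no red link.
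A vertex outside $U\cup E$ either has three links to $U$, or has two links to $U\cup E$ of which at least one is red.
As $3p\ge1$ and $p+q=1$, weight $1$ on each vertex of $U\cup E$ is a cover.
So $|U|+|E|\ge h$, and shrinking $E$ gives $(\dagger)$.

If $|U|$ is even, then $|U|\ge2\lambda+2>2t$.
So some vertex of $U$ lies on no red link, and we move it to $E$.
Thus we may assume that $|U|$ is odd.
Write $E=\{y_1,\dots,y_e\}$, where $e=h-|U|\le d$.
By \eqref{tight} we may assume that $C_1,\dots,C_e$ are tight.
Put $t'=t-\sum_{i\le e}(\chi_i-1)\ge2$.

Split $U$ into pairs and one single vertex so that every link is one of the pairs.
There are at least $\lambda\ge t$ pairs.
For $i=1,\dots,e$, assign to $C_i$, one at a time, $\chi_i-1$ unused pairs having no link to $y_i$, choosing a red link whenever possible.
This succeeds because at least three pairs are unused at each step and at most two are forbidden.
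At most $t'$ red links remain unassigned: either every choice was a red link, or at some step at most two red links were left.

By Lemma~\ref{match}, each $C_i$ with $i\le e$ embeds on its pairs together with $y_i$.
Let $H'$ be the union of the other components.
It has odd order and $\nu_R(H')\ge t'$.
We claim that it has a blue matching missing only one vertex.

Let $C_i$ be a largest component of $H'$, and put $w=|H'|-|C_i|$.
If $|C_i|\le w+1$, edges between components suffice.
Otherwise it is enough to find $(|C_i|-w-1)/2$ disjoint blue edges in $C_i$ and match the other components into the rest of $C_i$.
These edges exist if $|C_i|-w\le2\chi_i-1$.
This is clear if $C_i$ is tight.
If it is not, then $w\ge g-e\ge g-d$, and it follows from \eqref{tight}.

By Lemma~\ref{match}, $H'$ embeds on the remaining pairs and the single vertex.
All links between the images of $C_1,\dots,C_e$ and $H'$ are blue, so we have embedded $H$.
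\end{proof}

\noindent\textbf{Proof of Theorem~\ref{unbal}.}
We use induction on $h$; the case $h=1$ is trivial.
If $\lambda=\mu$, then $h$ is odd and $\chi_R(H)\le\chi_B(H)=(h+1)/2$, so Theorem~\ref{bal} applies.
Assume $\lambda<\mu$.

If some vertex has only blue edges, use Lemma~\ref{dom} and induction.
If the blue graph is disconnected, take a blue component of chromatic number $\mu+1$ and let $Z$ be the set of all other vertices.
Then $|Z|\le\lambda$, and we use Lemma~\ref{join} and induction.
By Lemma~\ref{crit}, we may now assume that every vertex lies on a red edge, and that the blue graph is connected and not vertex-critical.
In particular $\lambda\ge1$.

Call a vertex \emph{critical} if deleting it lowers $\chi_B$.
Since $h<2\chi_B(H)$, an optimal partition into red cliques has a singleton class, so there is a critical vertex.
There is also a non-critical one.
By connectivity, some blue edge $uv$ has $v$ critical and $u$ non-critical.
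Let $vw$ be a red edge.
Then
$$\chi_B(H-u)=\mu+1,\qquad \chi_B(H-v)=\chi_B(H-u-v)=\chi_B(H-v-w)=\mu.$$
Here the last equality holds because $\{v,w\}$ is a red clique.

By induction, $H-u$ is $(\lambda-1,\mu)$-forced and $H-v$ is $(\lambda,\mu-1)$-forced.
Also both $H-u-v$ and $H-v-w$ are $(\lambda-1,\mu-1)$-forced.
Apply Lemma~\ref{pair}.
In case (a), map $u$ or $v$ to $z$.
In case (b), map $uv$ or $vw$ to the link $yz$, according to its color.
The rest of $H$ embeds in $D(z)$ or in $D(y)\cap D(z)$, respectively. \QED

\section{Proof of Theorem \ref{spec}}

Here we use the bounds on $\alpha$ and $\beta$ together.
Theorem~\ref{bal} supplies $m-1$ red cells and one blue cell.
We show that most of the weight is concentrated around the red cells, which makes $\beta$ too large.

We may assume that the red graph of $H$ is a union of balanced complete bipartite graphs.
Then $H$ splits into two blue copies of $K_m$ joined by a red perfect matching.
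Suppose the host does not contain $H$.

Choose a probability vector minimizing
$$F=\max\Bigl\{\tfrac13\alpha+\tfrac23\beta,\ \tfrac12\alpha+\tfrac12\beta\Bigr\},$$
and restrict the host to its support. Note that $F<1/k$.
By the first-order conditions for a minimum, there is $u\in[0,1]$ with the following properties, where $p=u/3+(1-u)/2$ and $q=1-p$.
We have $p\alpha_v+q\beta_v=F$ for every $v$, and $u=1$ unless the second form attains the maximum.
In particular, $u<1$ implies $\alpha\ge\beta$.
Divide the weights by $F$.
The total weight is now $W>2m-1$, and
\begin{equation}\label{kkt}
p\alpha_v+q\beta_v=1\ \text{ for all }v,\qquad\text{and}\qquad \beta\le W\ \text{ if }u<1.
\end{equation}

The restricted host is $(k/2,k/2)$-dense.
Since the blue graph of $H$ is not bipartite, Theorem~\ref{bal} applies without exchanging the colors.
Shrinking its cells, we obtain a \emph{frame}.
This is a packing with cells $S_1,\dots,S_{m-1}$ of size $s$ spanning red links and a cell $T$ of size $\tau$ spanning blue links, where $(s,\tau)=(2,3)$ or $(4,2)$.
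Use type $(2,3)$ if possible.
Among frames of the chosen type, minimize the sum of $\beta_v$ over $S=\bigcup_iS_i$.

The host contains $H$ whenever we can find the following.
\begin{itemize}
\item[$(\ddagger)$] A clique $Y$ of $B$ of size $\ell\ge1$; a set of $\ell$ vertices of $T$, all double to $Y$; and, in each of $m-\ell$ cells $S_i$ disjoint from $Y$, two vertices $v_i,v_i'$ such that $v_i$ is joined to $Y$ in $B$ and $v_i'$ is double to $Y$.
\end{itemize}
Indeed, $Y$ and the $v_i$ form one blue $K_m$, and the vertices of $T$ and the $v_i'$ form the other.
When $\ell=1$, the pair between $Y$ and $T$ need only lie in $R$.

For each vertex $y$, including those of the frame, define
$$r_i(y)=\frac{|\{v\in S_i:yv\notin B\}|}{s},\qquad r(y)=\sum_ir_i(y),\qquad b(y)=\frac{|\{v\in S:yv\notin R\}|}{s},$$
$$j(y)=|\{v\in T:yv\notin R\}|+|\{v\in T:yv\notin B\}|.$$
Let $P_i$ be the set of $y$ with $r_i(y)=r(y)=1$, $b(y)\le1/s$ and $j(y)=0$.
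Let $Q_i$ be the set of $y\in P_i$ with $b(y)=1/s$.
Note that $S_i\subseteq Q_i$.
Put $\theta(y)=1$ on each $P_i\setminus Q_i$, put $\theta(y)=1/2$ on each $Q_i$, and put $\theta(y)=r(y)/3$ elsewhere.
Let $\Theta=\sum_yx_y\theta(y)$.

\begin{lem}\label{betalarge}
$\beta\ge3\Theta-\frac94(m-1)$.
\end{lem}

\begin{proof}
We first show that $P_i$ spans no edge of $B$.
Suppose $yy'$ is such an edge; then $y$ and $y'$ lie outside the frame.
Both are joined in $B$ to all of $S\setminus S_i$, and each is double to all but at most one vertex of this set.
If $s=4$, then $(\ddagger)$ holds with $Y=\{y,y'\}$.
If $s=2$, at most one cell other than $S_i$ lacks a vertex double to both.
Adding to $\{y,y'\}$ a vertex of that cell, or of any cell $S_l\ne S_i$ if there is none, gives $(\ddagger)$ with $\ell=3$.

Let $w$ and $z$ be the weights of $P_i$ and $Q_i$, and put $\rho=\sum_{y\notin P_i}x_yr_i(y)$.
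The average of $\beta_v$ over $S_i$ is $w+\rho$, and this is at most $1/q\le2$.
A vertex $y\in P_i\setminus Q_i$ can replace any vertex of $S_i$ in the frame, so $\beta_y\ge w+\rho$ by minimality.
Every $y\in Q_i$ has $\beta_y\ge w$.
Therefore
$$\sum_{y\in P_i}x_y\beta_y\ge w^2+(w-z)\rho\ge3\Bigl(w-\frac z2+\frac\rho3\Bigr)-\frac94.$$
To verify the last step, write it as $(w-\frac32)^2+(w-z-1)\rho+\frac32z\ge0$.
This is linear in $z\in[0,w]$.
At $z=0$ it is clear for $w\ge1$, and for $w<1$ the left side is at least $(w-\frac32)^2-(1-w)(2-w)=\frac14$.
At $z=w$ the left side is at least $w^2-\frac w2+\frac14>0$.

The quantities $w-z/2+\rho/3$ sum over $i$ to $\Theta$, which proves the lemma.
\end{proof}

Put $(\kappa,\gamma)=(\frac23,1)$ for type $(2,3)$, and $(\kappa,\gamma)=(\frac47,\frac37)$ for type $(4,2)$.

\begin{lem}\label{point}
Every vertex $y$ satisfies
\begin{equation}\label{two}
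2r+b+\frac{2j}{\tau}\ge2\qquad\text{and}\qquad r+b+\kappa j+\gamma\theta\ge1+\gamma.
\end{equation}
\end{lem}

\begin{proof}
Both inequalities hold if $j\ge3$, and this covers $y\in T$.

Suppose $r_i=1$ for some $i$.
The first inequality is then clear.
The second holds on $P_i$ because $\gamma\le2/s$.
If $y\notin P_i$, then $\theta=r/3$, and we have $j\ge1$, $r\ge1+1/s$ or $b\ge2/s$.
In these three cases the left side of the second inequality is at least $2$, $2$, $\frac73$ for type $(2,3)$, and at least $\frac{12}7$, $\frac{10}7$, $\frac{23}{14}$ for type $(4,2)$.

Now suppose $j\le2$ and all $r_i<1$.
Then $y$ is outside the frame and $\theta=r/3$.
Call $S_i$ \emph{closed} if it has no two distinct vertices $v,v'$ with $yv\in B$ and $yv'$ double.
In a closed cell, either no vertex is double to $y$, or $r_i\ge1-1/s$.
So a closed cell contributes at least $1$ to $2r+b$.
It contributes at least $\frac23$ (if $s=2$) or $\frac67$ (if $s=4$) to $r+b+\gamma\theta$.

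If $j<\tau$, then at least $\tau-j$ cells are closed.
Otherwise choose $\tau-j-1$ cells $S_i$ including all the closed ones, and take a $B$-neighbor of $y$ in each.
Together with $y$, these vertices give $(\ddagger)$ with $\ell=\tau-j$.
Adding the contributions of $\tau-j$ closed cells yields \eqref{two}.

It remains to treat $j=\tau=2$, where it suffices to show $r+b\ge\frac34$.
If this fails, every $S_i$ has two vertices double to $y$.
If $y$ has an $R$-neighbor in $T$, then $(\ddagger)$ holds with $\ell=1$.
If not, $y$ has blue links to both vertices of $T$, and we obtain a frame of type $(2,3)$.
Both are contradictions.
\end{proof}

We can now finish the proof.
By \eqref{kkt} and $p\le q$,
$$\sum_yx_y\bigl(qr(y)+pb(y)\bigr)=m-1,\qquad \sum_yx_yj(y)=\sum_{v\in T}(\alpha_v+\beta_v)\le\frac\tau p.$$
Multiply the two inequalities in \eqref{two} by $u/3$ and $(1-u)/2$, and add them.
The coefficients of $r$ and $b$ become $q$ and $p$.
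Put $c=\kappa\tau\le2$.
The coefficient of $j$ is
$$\frac1\tau\Bigl(\frac{2u}3+\frac{(1-u)c}2\Bigr)\le\frac p\tau\bigl(2u+(1-u)c\bigr),$$
where the two sides differ by $u(1-u)(2-c)/(6\tau)$.
Summing against $x$ and rearranging gives
$$u\Bigl(\frac{2W}3-m-1\Bigr)\le\frac{1-u}2\Bigl(\gamma\Theta-(1+\gamma)W+2m-2+2c\Bigr).$$
Since $W>2m-1$ and $m\ge5$, we have $2W/3>m+1$.
Hence $u<1$, and the bracket on the right is nonnegative.

For type $(2,3)$ this says $\Theta\ge2W-2m-2$.
For type $(4,2)$ it says $3\Theta\ge10W-14m-2$.
In both cases
$$3\Theta-W>4m-11\ge\tfrac94(m-1).$$
Lemma~\ref{betalarge} now gives $\beta>W$, contradicting \eqref{kkt}.
This proves Theorem~\ref{spec}. \QED

\section{Concluding remarks}

We have shown that Tur\'an's bound in each of two colors forces every colored clique, with nine exceptions up to exchanging the colors.
For $k\ge2$ the analogous statement with three colors is false.
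The following example extends the construction for rainbow triangles in \cite{ADGMS}.

Color a $K_k$ with color $3$, and join a new vertex $v$ to it using both colors $1$ and $2$.
Partition the host into sets $S_1,S_2,L$ of relative sizes $\sigma/2$, $\sigma/2$, $1-\sigma$.
For $i=1,2$, let $G_i$ consist of the pairs inside $L$ and the pairs inside $S_{3-i}$.
Let $G_3$ consist of all pairs except those inside the parts of a balanced partition of $L$ into $k-1$ sets.
In any copy, $v$ must lie in $L$, and then so must all other vertices; but $G_3[L]$ has no $K_k$.
The densities are $(1-\sigma)^2+\sigma^2/4$ for $G_1$ and $G_2$, and $1-(1-\sigma)^2/(k-1)$ for $G_3$.
All three exceed $1-1/k$ when $(1-\sigma)^2$ is slightly less than $1-1/k$.

It would be interesting to find the correct threshold for three or more colors, and to decide whether the constructions in Section~2 are optimal for the exceptional colorings.
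Theorem~\ref{main} concerns equal lower bounds on $|R|$ and $|B|$, and does not recover the full trade-off found in \cite{BL,HMMY,WYZ} for one blue edge.
One may ask for that trade-off for other colorings.

\end{document}
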